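\documentclass[a4paper,reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks[1]
\begin{document}

\begin{center}
{\Large\bf Fluctuations of the giant component\\[2mm] in preferential attachment models}\\[4mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent We determine the fluctuations of the size of the giant component in two standard preferential attachment models, throughout the supercritical phase. In the model of Dereich and M\"orters, with an arbitrary concave attachment rule, there is a phase transition at degree exponent three. For lighter tails we prove a local limit theorem on the scale $\sqrt n$, with rates in total variation. At exponent three the fluctuations are Gaussian on a larger scale. Below three they are of the order of the degree of the first vertex and converge in $L^2$ to a non-Gaussian limit. The number of isolated vertices undergoes the same transition, as conjectured by Betken. For percolation on the Barab\'asi--Albert graph with fixed outdegree there is no transition: the local limit theorem holds with rate $n^{-1/2+\eps}$ for every degree exponent. The Gaussian results rest on a bound, obtained by Stein's method, for the components of any hypergraph with independent hyperedges.
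\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

In a preferential attachment network \cite{BA} vertices arrive one at a time and favour neighbours of high degree. The most basic global observable of such a network is the number $L_n$ of vertices in its largest component. Its first order is understood. Dereich and M\"orters \cite{DM13} for random outdegree, and Hazra, van der Hofstad and Ray \cite{HHR} for percolation with fixed outdegree, showed that $L_n/n$ converges to a constant $\theta$ and decided when $\theta>0$. In this paper we find the second order whenever $\theta>0$.

In the model of \cite{DM09,DM13}, vertex $n+1$ connects to each older vertex $i$ independently with probability $f(\deg_n^-(i))/n$, where $f$ is concave. We show that the fluctuations of $L_n$ are governed by $\gamma=\lim f(k)/k$. For affine $f$ the outcome is that $L_n-\theta n$ is
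\[
\begin{array}{ll}
\text{of order $\sqrt n$ and Gaussian}&\text{if }\gamma<\frac12,\\[1mm]
\text{of order $\sqrt{n\log n}$ and Gaussian}&\text{if }\gamma=\frac12,\\[1mm]
\text{of order $n^{\gamma}$ and not Gaussian}&\text{if }\gamma>\frac12 .
\end{array}
\]
With fixed outdegree only the first regime occurs, even when the degrees have infinite variance. So two models with the same degree exponent can have fluctuations of different polynomial orders.

Our starting point is the work of Betken, D\"oring and Ortgiese \cite{BDO}, who used Stein's method to obtain rates of convergence for the degree of a uniform vertex under a general attachment rule. Betken \cite{Bet} then proved a central limit theorem for the number of isolated vertices when $f(k)\le\gamma k+1$ with $\gamma<\frac12$. In the remark following her main theorem she conjectured a phase transition at $\frac12$. Theorem~\ref{thm:heavy} confirms this.

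Central and local limit theorems for the giant component are classical in the Erd\H os--R\'enyi graph \cite{Ste,Pit,PW}; see \cite{BCK} for hypergraphs. Central limit theorems are also known for the configuration model \cite{BR,Jan} and for several classes of inhomogeneous random graphs with independent edges \cite{BBS,Cla,MS}. Non-Gaussian limits in inhomogeneous networks are discussed in the physics literature \cite{NH}. In a preferential attachment graph the edges are dependent and the large degrees stay random to leading order. We know of no earlier distributional limit theorem for the fluctuations of its giant component.

We write $[n]=\{1,\dots,n\}$, $\Delta f(k)=f(k+1)-f(k)$ and $\bar Y=Y-\E Y$. The total variation and Wasserstein distances are $d_{\rm TV}$ and $d_{\rm W}$. Positive constants $c,C$ do not depend on $n$ and may change from line to line. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-\infty})$, meaning $O(n^{-q})$ for every $q$. Throughout, $n$ is assumed large.

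\subsection{Main results}

{\bf Model I (random outdegree).} Let $f:\N_0\to(0,\infty)$ be concave with $f(0)\le1$ and $\Delta f(0)<1$. Then $f$ is nondecreasing, $f(k)\le k+1$, and $\Delta f(k)$ decreases to some $\gamma\in[0,1)$. The graph $\cG_1$ is a single vertex. Given $\cG_n$, vertex $n+1$ sends an edge to each $i\in[n]$ independently with probability $F_i(n)/n$, where $F_i(n)=f(Z_i(n))$ and $Z_i(n)$ is the indegree of $i$ in $\cG_n$. The limiting indegree distribution \cite{DM09} is
\[
\mu_k=\frac1{1+f(k)}\prod_{l<k}\frac{f(l)}{1+f(l)},
\]
which has exponent $1+1/\gamma$ if $\gamma>0$. Components are taken in the undirected graph. By \cite[Section 1.3]{DM13}, $L_n/n\to\theta$ in probability for a constant $\theta$. It is shown there that $\theta>0$ if $\gamma\ge\frac12$, and that for $f(k)=\gamma k+\beta$ with $\gamma<\frac12$ one has $\theta>0$ exactly when $\beta>(\frac12-\gamma)^2/(1-\gamma)$.

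\medskip\noindent
{\bf Model II (fixed outdegree).} Let $m\ge2$, $\delta>-m$ and $\pi\in(0,1)$. Start with two vertices joined by $m$ edges. Each vertex $v\ge3$ sends out $m$ edges one after another, each to a vertex $u<v$ chosen with probability proportional to its current degree plus $\delta$. The degree exponent is $3+\delta/m$. Every edge is then retained independently with probability $\pi$, and $L_n$ refers to the retained edges. By \cite[Theorem 1.1, model (d)]{HHR}, $L_n/n\to\theta$ in probability, and $\theta>0$ exactly when
\[
\pi>\pi_c=\frac{\max\{\delta,0\}}{2\big(m(m+\delta)+\sqrt{m(m-1)(m+\delta)(m+1+\delta)}\big)} .
\]

Let $N_n$ be a normal variable with the mean and variance of $L_n$, rounded to the nearest integer, and put
\[
\mathfrak d_n=d_{\rm TV}(L_n,N_n)+\sqrt n\,\sup_{k}\big|\P(L_n=k)-\P(N_n=k)\big| .
\]

\begin{theorem}\label{thm:light}
Consider Model I with $\gamma<\frac12$ and $\theta>0$. Then $\Var L_n\sim\sigma^2n$, where $\sigma^2\in(0,\infty)$ is given by \eqref{eq:sigma}. For every $\eps>0$,
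\[
\mathfrak d_n\le C\,n^{\eps}\begin{cases}n^{-1/2},&\gamma\le\frac13,\\ n^{-3(1/2-\gamma)},&\frac13<\gamma<\frac12 .\end{cases}
\]
\end{theorem}

The other regimes need more notation. Let $S_n=\sum_{i\le n}F_i(n)$ be the total weight and let $\la=\sum_kf(k)\mu_k<\infty$. Put $\Phi(k)=\sum_{l<k}1/f(l)$, let $g$ be the piecewise linear function with $g(\Phi(k))=f(k)$, and for $\gamma\ge\frac12$ define
\begin{equation}\label{eq:bs}
b(x)=g(\log x)\quad(x\ge1),\qquad s_n^2=\sum_{i\le n}b(n/i)^2 .
\end{equation}
The function $b$ is regularly varying with index $\gamma$, and $b(x)\sim cx^\gamma$ if $f$ is affine. For a tree $T$ on $[k]$, let $t_{i,1}<\dots<t_{i,d_i}$ be the neighbours of $i$ that are larger than $i$, and set
\begin{equation}\label{eq:rho}
\rho_T(x)=\prod_{i=1}^k\Big(e^{-\la}x_i^{f(0)}\prod_{r=1}^{d_i}f(r-1)\,x_{t_{i,r}}^{\Delta f(r-1)-1}\Big),\qquad 0<x_1<\dots<x_k\le1 .
\end{equation}
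We write $\langle\psi\rangle=\sum_k\sum_T\int\psi(k,x)\rho_T(x)\,dx$, and for $\gamma>0$ we put
\[
\kappa_l=\Big\langle\1\{k=l\}\sum_{i\le k}x_i^{\gamma-1}\Big\rangle,\qquad\kappa=\sum_{l\ge1}l\kappa_l .
\]
For instance $\kappa_1=e^{-\la}/(f(0)+\gamma)$. We will see that $0<\kappa<\infty$ if $\theta>0$.

\begin{theorem}\label{thm:heavy}
Consider Model I with $\gamma\ge\frac12$. Then $\|\bar L_n-\kappa\bar S_n\|_2=o(s_n)$, and the following hold.
\begin{itemize}
\item[(i)] If $\gamma=\frac12$, then $s_n^2\ge cn\log n$ and $\bar L_n/s_n$ converges in distribution to $\cN(0,\kappa^2v)$. Here $v=\Var\exp\big(\gamma\sum_{k\ge0}(1-E_k)/f(k)\big)>0$, with independent standard exponential variables $E_k$.
\item[(ii)] If $\gamma>\frac12$, then the limits $\zeta_i=\lim_nF_i(n)/b(n)$ exist in $L^2$, and
\[
\frac{L_n-\E L_n}{b(n)}\longrightarrow\kappa\sum_{i\ge1}(\zeta_i-\E\zeta_i)\qquad\text{in }L^2 .
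\]
The limit is neither constant nor normal.
\end{itemize}
For every $l\ge1$ the same statements hold for the number of components of size $l$, with $-\kappa_l$ in place of $\kappa$.
\end{theorem}

Thus the anomalous fluctuations are those of the total weight. In Model II the total weight is deterministic, and they disappear.

\begin{theorem}\label{thm:fixed}
Consider Model II with any $m\ge2$, $\delta>-m$ and $\pi\in(\pi_c,1)$. Then $\Var L_n/n$ converges to a limit in $(0,\infty)$, and $\mathfrak d_n\le Cn^{-1/2+\eps}$ for every $\eps>0$.
\end{theorem}

The last result concerns the centring in Model I. It also gives a series for $\theta$.

\begin{theorem}\label{thm:mean}
Consider Model I with $\theta>0$. Then $\theta=1-\langle k\rangle$, and $\E L_n=\theta n+O(n^{\gamma+\eps})$ for every $\eps>0$. If $\gamma>0$, then
\[
\theta n-\E L_n\sim\kappa\,(\la n-\E S_n)=n^{\gamma+o(1)} .
\]
\end{theorem}

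\begin{remark}
For $\gamma<\frac12$ it follows that $(L_n-\theta n)/\sqrt n$ converges to $\cN(0,\sigma^2)$. For affine $f$ with $\gamma>0$ we have $\la n-\E S_n\sim cn^\gamma$ by Lemma~\ref{le:r}, which gives the other two cases listed in the introduction. We also prove that in both models the second largest component has size $O(\log n)$ with probability tending to one if $\theta>0$; the results quoted above give $o(n)$.
\end{remark}

\begin{remark}
The bounds on $\mathfrak d_n$ also bound the Kolmogorov distance between the standardised $L_n$ and $\cN(0,1)$. That distance is at least $cn^{-1/2}$ because $L_n$ is an integer, so for it the exponent $\frac12$ is optimal. We do not claim optimality for $\frac13<\gamma<\frac12$. Nonlinear rules with fixed outdegree are not covered, because they lack the product structure that we use.
\end{remark}

\subsection{Stein's method and overview of proof}

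Put $K=\lceil\log^2n\rceil$ and call a component \emph{small} if its size is at most $K$. The proof has three steps.

First we show that the components other than the giant have exponential tails. Then w.o.p.\ $L_n=n-Y$, where $Y$ counts the vertices in small components; passing to such a count is also the route taken in \cite{Pit,BCK,BR}. The tail bound is a sprinkling argument in the spirit of \cite{BJR,DM13}, in which the youngest vertices do the sprinkling.

Secondly, both models can be written as hypergraphs with independent hyperedges. Following Chatterjee's version of Stein's method \cite{Cha}, we reduce normal approximation to a variance bound for second order differences of $Y$. Neighbourhoods of radius $K$ typically contain the whole giant, so the usual local dependence arguments are not available. The substitute is a deterministic fact: as two hyperedges are deleted in all possible ways, the component of a given node takes only $O(K^2)$ different small values. A conditionally binomial part of $Y$ then turns the Wasserstein bound into a local limit theorem, as in \cite{BCK,RR}. These general tools are in Section~\ref{sec:stein}.

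Thirdly, the probability that a given graph is a component is an explicit product. Expanding it gives the mean and the variance. For $\gamma\ge\frac12$ it shows that the correlation of $L_n$ and $S_n$ tends to one, and $S_n$ is a sum of independent variables. Section~\ref{sec:I} treats Model I and Section~\ref{sec:II} treats Model II.

\section{Proofs: Stein for independent hyperedges}\label{sec:stein}

\subsection{A Wasserstein bound}

Let $\cX_1,\dots,\cX_N$ be independent random subsets of a finite set $V$ of \emph{nodes}. Two nodes are adjacent if they lie in a common $\cX_j$. In this section $K\ge1$ and $V_0\subset V$ are arbitrary, and $Y$ is the number of nodes of $V_0$ in components with at most $K$ nodes.

For a function $G$ of the hyperedges, let $\nabla_jG$ be $G$ minus its value when $\cX_j$ is replaced by $\emptyset$. We write $\E_j$ and $\Cov_j$ for expectation and covariance with respect to $\cX_j$ alone, and $\cF_j=\sigma(\cX_1,\dots,\cX_j)$. As $\cX_j$ merges at most $|\cX_j|$ components,
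\[
|\nabla_jY|\le K|\cX_j| .
\]
Put $V_j=\E[\nabla_jY\mid\cF_j]$. The martingale differences of $Y$ are $\hat V_j=V_j-\E_jV_j$, and $|\hat V_j|\le\omega_j:=K(|\cX_j|+\E|\cX_j|)$. By Burkholder's inequality, for $q\ge2$,
\begin{equation}\label{eq:conc}
\|\bar Y\|_q\le C_qK\Big(\sum_j\big\||\cX_j|\big\|_q^2\Big)^{1/2}.
\end{equation}

\begin{prop}\label{prop:stein}
Let $p=(p_{jv})$ be a nonnegative matrix such that
\[
\P(v\in\cX_j)\le p_{jv},\qquad\P(v,w\in\cX_j)\le p_{jv}p_{jw}\quad(v\ne w).
\]
Suppose that $p$ has $\ell^2$ operator norm at most $\Lambda$ and that $\sum_jp_{jv}\le\Lambda^2$ for all $v$. Put $d_j=1+\sum_vp_{jv}$. If $\varsigma^2=\Var Y>0$, then, with a universal constant $C$,
\[
d_{\rm W}\big(\bar Y/\varsigma,\cN(0,1)\big)\le\frac{CK^5\Lambda^2}{\varsigma^2}\Big(\sum_jd_j^2\Big)^{1/2}+\frac{CK^3}{\varsigma^3}\sum_j\E|\cX_j|^3 .
\]
\end{prop}

The proof uses two deterministic facts. For $j\ne k$, let $M_{jk}(v,w)$ be the indicator that $v$ and $w$ lie in the same small component once $\cX_j$ and $\cX_k$ are deleted; $v=w$ is allowed. Put $M(v,w)=\max_{j\neq k}M_{jk}(v,w)$.

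\begin{lemma}\label{le:det}
We have $|\nabla_j\nabla_kY|\le2K\sum_{v\in\cX_j}\sum_{w\in\cX_k}M_{jk}(v,w)$. Moreover, $M$ has operator norm at most $3K^3$.
\end{lemma}

\begin{proof}
Delete $\cX_j$ and $\cX_k$. Let $U_j$ and $U_k$ be the unions of the components that meet $\cX_j$ and $\cX_k$ respectively. If both have more than $K$ nodes, then $\nabla_j\nabla_kY$ is the number of nodes of $V_0$ in small components contained in $U_j\cap U_k$, and the bound holds. Otherwise, say, $|U_j|\le K$. If $U_j\cap U_k=\emptyset$, then $\nabla_j\nabla_kY=0$. If not, some small component meets both hyperedges. In that case the bound holds because inserting $\cX_j$ lowers $Y$ by an amount in $[0,2K]$, whether or not $\cX_k$ is present.

Now fix a node $w$. Choose a set $\mathcal E$ of at most $K$ hyperedges which connects the component of $w$ if that component is small, and which otherwise connects a set of more than $K$ nodes containing $w$. After deleting hyperedges outside $\mathcal E$, the component of $w$ is either unchanged or not small. So a new small component can only arise if a member of $\mathcal E$ is deleted. Apply the same reasoning again after each of these at most $K$ deletions. It follows that deleting two hyperedges produces at most $1+K+K^2$ different small components containing $w$. Hence the row sums of the symmetric matrix $M$ are at most $3K^3$.
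\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stein}]
Let $W=\bar Y/\varsigma$ and $W^{(j)}=W-\nabla_jY/\varsigma$. By Stein's method \cite[Section 3]{Ross}, it suffices to bound $|\E[W\phi(W)-\phi'(W)]|$ for all $\phi$ with $|\phi'|\le1$ and $|\phi''|\le2$. Put
\[
\Theta_j=\E_j[\hat V_j\nabla_jY]=\Cov_j(\nabla_jY,V_j),\qquad\Theta=\sum_j\Theta_j .
\]
Then $\E\Theta=\sum_j\E[\hat V_jY]=\varsigma^2$ and $|\Theta_j|\le K^2\E|\cX_j|^2$. Since $W^{(j)}$ does not depend on $\cX_j$, Taylor's formula gives, with $R=K^3\varsigma^{-3}\sum_j\E|\cX_j|^3$,
\begin{align*}
\E[W\phi(W)]&=\varsigma^{-1}\sum_j\E\big[\hat V_j\big(\phi(W)-\phi(W^{(j)})\big)\big]\\
&=\varsigma^{-2}\sum_j\E[\Theta_j\phi'(W^{(j)})]+O(R)=\varsigma^{-2}\E[\Theta\phi'(W)]+O(R).
\end{align*}
It remains to show that $\Var\Theta\le CK^{10}\Lambda^4\sum_jd_j^2$.

By the Efron--Stein inequality, $\Var\Theta\le\sum_k\E(\nabla_k\Theta)^2$. We have $\nabla_k\Theta_k=0$. For $j\ne k$ we empty $\cX_k$ in the two arguments of $\Cov_j$ in turn. As $\nabla_kV_j=\1\{k<j\}\E[\nabla_k\nabla_jY\mid\cF_j]$, this gives
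\[
|\nabla_k\Theta_j|\le Q_{jk}+\E[Q_{jk}\mid\cF_j],\qquad Q_{jk}=\E_j\big[\omega_j|\nabla_j\nabla_kY|\big].
\]
For nonnegative $Q_j$, the adapted partial sums $A_j=\sum_{i\le j}\E[Q_i\mid\cF_i]$ satisfy $\E A_N^2\le2\sum_j\E[Q_jA_j]\le2\|\sum_jQ_j\|_2\|A_N\|_2$. Therefore
\[
\Var\Theta\le9\sum_k\E\Big(\sum_{j\ne k}Q_{jk}\Big)^2 .
\]
The matrix $M_{jk}$ depends on neither $\cX_j$ nor $\cX_k$, and $\E[\omega_j\1\{v\in\cX_j\}]\le2Kd_jp_{jv}$. By Lemma~\ref{le:det},
\[
\sum_{j\ne k}Q_{jk}\le4K^2\sum_{w\in\cX_k}\psi_k(w),\qquad\psi_k(w)=\sum_{j\ne k}\sum_vd_jp_{jv}M_{jk}(v,w).
\]
The vector $\psi_k$ does not depend on $\cX_k$, so
\[
\E_k\Big(\sum_{w\in\cX_k}\psi_k(w)\Big)^2\le\sum_wp_{kw}\psi_k(w)^2+\Big(\sum_wp_{kw}\psi_k(w)\Big)^2 .
\]
Every $\psi_k$ is bounded coordinatewise by the single vector $\psi=Mp^{\top}d$. Hence the sum over $k$ of the right hand side is at most $2\Lambda^2\sum_w\psi(w)^2\le18K^6\Lambda^4\sum_jd_j^2$.
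\end{proof}

\subsection{From Wasserstein to local bounds}

\begin{lemma}\label{le:smooth}
Suppose that $\Var L_n\le Cn$. Suppose also that the law of $L_n$ is within total variation distance $O(n^{-\infty})$ of a mixture of integer translates of laws ${\rm Bin}(r,\pi)$, with $r\ge cn$ and fixed $\pi\in(0,1)$. Then $\Var L_n\ge cn$. If moreover the standardised $L_n$ is within Wasserstein distance $Cn^{-a}$ of $\cN(0,1)$, where $0<a\le\frac12$, then $\mathfrak d_n\le Cn^{-a+\eps}$ for every $\eps>0$.
\end{lemma}

\begin{proof}
All atoms of $L_n$ have mass $O(n^{-1/2})$, which gives the variance bound. Let $G(k)=\P(L_n\le k)-\P(N_n\le k)$. In the norm of $\ell^1(\mathbb Z)$ we have $\|G\|=d_{\rm W}(L_n,N_n)\le Cn^{1/2-a}$.

The first difference of the mass function of ${\rm Bin}(r,\pi)$ has norm $O(r^{-1/2})$ by unimodality. Writing this law as a convolution of $l$ nearly equal binomials shows that the $l$th difference has norm $O(r^{-l/2})$. The $l$th difference of the mass function of $N_n$ has norm at most the $L^1$ norm of the $l$th derivative of the normal density, which is $O(n^{-l/2})$. Hence $\|\Delta^lG\|\le C_ln^{(1-l)/2}$. The discrete Landau--Kolmogorov inequality \cite{KZ}, see also \cite{RR}, states that $\|\Delta^jG\|\le C_l\|G\|^{1-j/l}\|\Delta^lG\|^{j/l}$ for $0<j<l$. So
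\[
\|\Delta^jG\|\le C_l\,n^{(1-j)/2-a(1-j/l)} .
\]
Finally $\mathfrak d_n\le\|\Delta G\|+\sqrt n\|\Delta^2G\|$, and we take $l$ large.
\end{proof}

\section{Proofs: the model with random outdegree}\label{sec:I}

Let $X_i\subset(i,n]$ be the set of vertices that send an edge to $i$, and let $D_a$ be the outdegree of $a$. We build the graph from independent uniform variables $U_{ij}$ on $[0,1]$ by the rule
\[
j\in X_i\quad\Longleftrightarrow\quad U_{ij}\le F_i(j-1)/(j-1).
\]
The sets $X_i$ are independent, and Section~\ref{sec:stein} applies with $\cX_i=X_i\cup\{i\}$. As $f$ is nondecreasing, the construction is monotone: increasing $f$ or forcing edges enlarges the sets $X_i$, and forbidding edges shrinks them.

Fix any $\alpha\in(\gamma,1)$. If $\gamma<\frac12$, we require $\alpha<\frac12$, put $b(x)=x^\alpha$, and define $s_n$ from this $b$ as in \eqref{eq:bs}; then $s_n^2\asymp n$.

\subsection{Degrees and total weight}

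Suppose for the moment that $\gamma>0$. On $(\Phi(k),\Phi(k+1))$ we have $g'=f(k)\Delta f(k)$, so $0\le g'/g\le1$ and $g'/g\to\gamma$. Thus $g(\log x)$ is regularly varying with index $\gamma$. Since $\sum_kf(k)^{-2}<\infty$, for each $q>0$
\[
\Psi_q(k):=\prod_{l<k}\big(1+q/f(l)\big)\asymp e^{q\Phi(k)} .
\]
From $f(k)\ge f(0)\Psi_\gamma(k)$ we get $g(\log x)\ge cx^\gamma$. In particular $s_n^2\ge cn\log n$ if $\gamma\ge\frac12$.

For every $\gamma$, the function $b$ is nondecreasing with $b(x)\le Cx^\alpha$, and for $u\le a\le n$
\begin{equation}\label{eq:s}
cn\le s_n^2\le Cn^{2-c},\qquad s_a\le C\sqrt{a/n}\,s_n,\qquad\frac{b(a/u)}a\le C\,\frac{s_as_u}{au}.
\end{equation}
The second bound follows from $s_{ja}^2\ge js_a^2$ for $j\in\N$, and the third from $s_a^2\ge u\,b(a/u)^2$.

\begin{lemma}\label{le:mom}
Fix $q,r\in\N$. For $i<v_1<\dots<v_r\le n$ and $P=\prod_lb(v_l/i)/v_l$,
\[
\P(v_1,\dots,v_r\in X_i)\le CP,\qquad\E\big[F_i(n);\,v_1,\dots,v_r\in X_i\big]\le Cb(n/i)P .
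\]
Moreover, $\|F_i(n)\|_q\le Cb(n/i)$ and $\big\||\cX_i|\big\|_q\le C(n/i)^\alpha$ for all $i\le n$.
\end{lemma}

\begin{proof}
If $\gamma=0$, replace $f(k)$ by $f(k)+\eps k$ with small $\eps$ and use monotonicity. So let $\gamma>0$. Let $\tilde Z$ be the indegree chain of $i$ with jumps forced at the times $v_1,\dots,v_r$, and let $\tilde F=f(\tilde Z)$. An unforced step from $j$ to $j+1$ multiplies $\E\Psi_q(\tilde Z)$ by $1+q/j$, and a forced step multiplies it by at most $1+q/f(0)$. Hence $\E e^{q\Phi(\tilde Z(t))}\le C(t/i)^q$. As $0\le g'/g\le1$,
\[
\tilde F(t)\le g(\log(t/i))\max\big\{1,e^{\Phi(\tilde Z(t))-\log(t/i)}\big\},
\]
and so $\|\tilde F(t)\|_q\le Cb(t/i)$. Without forced jumps this is the bound on $F_i(n)$. The probability in the lemma equals $\E\prod_l\tilde F(v_l-1)/(v_l-1)$, and the expectation has an extra factor $\tilde F(n)$. Both are bounded by H\"older's inequality. Summing over $v_1,\dots,v_r$ bounds the factorial moments of $|X_i|$.
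\end{proof}

The next lemma extends the last assertion of \cite[Theorem 1.6]{BDO} to nonlinear $f$. The recursion in its proof is of the type used in \cite[Lemma 2.8]{BDO}.

\begin{lemma}\label{le:r}
Let $r_n=\la n-\E S_n$, so that $\la_a:=\E D_a=\la-r_{a-1}/(a-1)$. Then $0\le r_n\le Cn^\alpha$. If $\gamma>0$, then $r_n$ is regularly varying with index $\gamma$, and $r_n\sim cn^\gamma$ for affine $f$.
\end{lemma}

\begin{proof}
Let $\nu_n$ be the law of the indegree of a uniform vertex of $\cG_n$. Put $u_k(n)=n\big(\mu(k,\infty)-\nu_n(k,\infty)\big)$, so that $u_{-1}=0$. Since $\mu(k,\infty)=f(k)\mu_k$,
\[
u_k(n+1)-u_k(n)=f(k)\big(\mu_k-\nu_n(\{k\})\big)=\frac{f(k)}n\big(u_{k-1}(n)-u_k(n)\big).
\]
For $k<n$ this makes $u_k(n+1)$ a convex combination of $u_k(n)$ and $u_{k-1}(n)$. For $k\ge n\ge0$ we have $u_k(n+1)=(n+1)\mu(k,\infty)$. Thus $u_k(n)\ge0$, and $\sup_nu_k(n)<\infty$ for each $k$.

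Let $e_n=\sum_ku_k(n)$. Then $e_1=\la$ and $e_{n+1}-e_n=r_n/n$. Summation by parts gives $r_n=\sum_k\Delta f(k)u_k(n)$, whence $\gamma e_n\le r_n\le(\gamma+\eps)e_n+C_\eps$ for every $\eps>0$. This yields $0\le r_n\le Cn^\alpha$. If $\gamma>0$, then $e_n\to\infty$, so $r_n\sim\gamma e_n$ and $e_{n+1}/e_n=1+(\gamma+o(1))/n$. For affine $f$ the $o(1)$ term vanishes.
\end{proof}

Let $(\xi_t)$ be the pure birth process with rates $f(k)$ and $\xi_0=0$. As $i\to\infty$, the holding times of $Z_i(\lfloor ie^t\rfloor)$ converge in law to those of $\xi_t$. So the finite dimensional distributions converge, and by Lemma~\ref{le:mom} the moments of $F_i(\lfloor ie^t\rfloor)$ converge too. The same is true with a forced jump.

\begin{lemma}\label{le:W}
Let $\gamma\ge\frac12$, and define $v$ by the formula in Theorem~\ref{thm:heavy}(i). There are independent positive variables $W_i$, with $\sup_i\E W_i^3<\infty$ and $\Var W_i\to v>0$, such that $\|F_i(n)/b(n/i)-W_i\|_2\to0$ uniformly as $n/i\to\infty$. Moreover,
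\begin{equation}\label{eq:SW}
\Big\|\bar S_n-\sum_{i\le n}b(n/i)\bar W_i\Big\|_2=o(s_n).
\end{equation}
If $a<a'\le n$, $a/n\to x>0$ and $a'/n\to y$, then
\begin{equation}\label{eq:covD}
\begin{aligned}
n\Cov(D_a,S_n)&=x^{\gamma-1}\Var S_n+o(s_n^2),\\
n^2\Cov(D_a,D_{a'})&=(xy)^{\gamma-1}\Var S_n+o(s_n^2).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
As in \cite{DM09}, $\Phi(Z_i(n))-\sum_{j=i}^{n-1}1/j$ is a martingale. The variances of its increments after time $n$ sum to at most $\E\sum_{k\ge Z_i(n)}f(k)^{-2}$. This is bounded, and it tends to zero uniformly as $n/i\to\infty$, because $Z_i(n)$ dominates a sum of independent Bernoulli variables with means $f(0)/j$, $i\le j<n$. Hence $\Phi(Z_i(n))-\log(n/i)$ is bounded in $L^2$ and converges in $L^2$, with the same uniformity, to some $\Xi_i$.

Put $W_i=e^{\gamma\Xi_i}$. Since $g(t+z)/g(t)\to e^{\gamma z}$ locally uniformly in $z$, we have $F_i(n)/b(n/i)-W_i\to0$ in probability, uniformly as $n/i\to\infty$. Lemma~\ref{le:mom} upgrades this to $L^2$ and bounds the moments of $W_i$. Likewise $\Phi(\xi_t)-t\to\Xi=\sum_k(1-E_k)/f(k)$, where $E_k/f(k)$ are the holding times, and $f(\xi_t)/g(t)\to e^{\gamma\Xi}$ in $L^2$. The uniformity allows us to exchange the limits $i\to\infty$ and $n/i\to\infty$. This gives $\Var W_i\to\Var e^{\gamma\Xi}=v>0$.

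For fixed $h$, the indices $i>n/h$ contribute $O(n)=o(s_n^2)$ to $s_n^2$. So \eqref{eq:SW} follows from independence and the uniform convergence. For the same reason, regular variation gives
\[
\sum_{i\le n}\big(b(t/i)\1\{i\le t\}-x^\gamma b(n/i)\big)^2=o(s_n^2)
\]
if $t\le n$ and $t/n\to x>0$. Therefore
\begin{equation}\label{eq:St}
\|\bar S_t-x^\gamma\bar S_n\|_2=o(s_n).
\end{equation}

Let $u<a\le t$, and let $\tilde Z_u\ge Z_u$ be the chain with a jump forced at time $a$. Since $f$ is $1$-Lipschitz, a step from $j$ to $j+1$ increases the expected difference of the two chains by at most the factor $1+1/j$. So $\E[\tilde Z_u(t)-Z_u(t)\mid\cG_{a-1}]\le t/a$. Also
\[
\E[F_u(t);\,a\in X_u]=\frac{\E[F_u(a-1)f(\tilde Z_u(t))]}{a-1}.
\]
Summing over $u$ and using $\E S_{a-1}\le\la a$, we obtain
\[
\Cov(D_a,S_t)=\frac{\Cov(S_{a-1},S_t)}{a-1}+O(t/a).
\]
Now \eqref{eq:covD} follows from \eqref{eq:St} and $\Cov(D_a,D_{a'})=\Cov(D_a,S_{a'-1})/(a'-1)$.
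\end{proof}

\subsection{Components outside the giant}

From now on $\theta>0$. Let $\cC(u)$ be the component of $u$.

\begin{prop}\label{prop:tail}
W.o.p.\ $L_n\ge cn$. Uniformly in $u$ and $k$,
\begin{equation}\label{eq:tail}
\P\big(|\cC(u)|\ge k,\ \cC(u)\text{ is not the largest component}\big)\le Ce^{-ck}+O(n^{-\infty}).
\end{equation}
\end{prop}

\begin{proof}
Let $n'=\lfloor n/2\rfloor$. Call the vertices in $[n']$ \emph{early} and the others \emph{late}. Call a pair $i<j$ \emph{sure} if $U_{ij}\le f(0)/n$. Sure pairs occur independently, and they are edges.

Fix $k_0$. The expected number of vertices of $\cG_{n'}$ in components larger than $k_0$ is at least $(\theta-o(1))n'$. By \eqref{eq:conc} and Lemma~\ref{le:mom}, this number is at least $\theta n/4$ w.o.p. If in addition $L_n<\theta n/12$, these components can be split into two groups, each with at least $\theta n/12$ vertices, that are not connected in $\cG_n$. There are at most $2^{n/k_0}$ splittings. For a given splitting, each late vertex independently forms sure pairs with both groups with probability at least $(1-e^{-f(0)\theta/12})^2$. For large $k_0$ a union bound proves the first claim.

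Now condition on $(U_{ij})_{j\le n'}$. By the first claim we may assume that $\cG_{n'}$ has a component $B$ with $|B|\ge cn$. Let $J$ be the set of late vertices that form a sure pair with a vertex of $B$. Each late vertex is in $J$ independently with probability at least $c$, so $|J|\ge cn$ w.o.p. Suppose that $\cC(u)\cap B=\emptyset$, so that also $\cC(u)\cap J=\emptyset$. We bound the late and the early part of $\cC(u)$ separately.

First, $\cC(u)$ is the component of $u$ in the graph formed by the hyperedges $\cX_i$, $i\notin B$. That graph is independent of $J$. So the probability that $\cC(u)$ avoids $B$ and has at least $k$ late vertices is at most $e^{-ck}$.

Secondly, construct sets $X_i'\subset X_i$, $i\notin B$, from the same uniform variables, but forbid all edges sent by vertices of $J$. For $i\in\cC(u)$ we have $X_i\cap J=\emptyset$ and hence $X_i'=X_i$. So $\cC(u)$ is also the component of $u$ in this smaller graph. Given $J$, the smaller graph is independent of the variables $U_{ij}$ with $i\notin B$ and $j\in J$. No early vertex of $\cC(u)$ may form a sure pair with a vertex of $J$. So, given $J$, the probability that $\cC(u)$ avoids $B$ and has at least $k$ early vertices is at most $(1-f(0)/n)^{k|J|}$.

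This proves \eqref{eq:tail} for components avoiding $B$. A union bound with $k=K$ shows that the component containing $B$ is w.o.p.\ the largest.
\end{proof}

Let $Y$ count the vertices in components of size at most $K=\lceil\log^2n\rceil$. By Proposition~\ref{prop:tail}, the second largest component has size $O(\log n)$ with probability tending to one, and
\begin{equation}\label{eq:cons}
L_n=n-Y\ \text{ w.o.p.},\qquad\sup_{u}\E\big[|\cC(u)|^q;\,|\cC(u)|\le K\big]\le C_q .
\end{equation}

\subsection{The probability of a given component}

Let $n_0=\lfloor n^\eta\rfloor$ with a small $\eta\in(0,\frac14)$. Below, $H$ ranges over connected graphs with vertex set $A=\{a_1<\dots<a_k\}\subset(n_0,n]$ and $k\le K$. Let $I_H$ be the indicator that $H$ is a component of $\cG_n$, and let $p_H=\E I_H$. The small components that meet $[n_0]$ contain at most $Kn_0=o(\sqrt n)$ vertices. By \eqref{eq:cons}, for every vertex $a$,
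\begin{equation}\label{eq:sum}
\sum_{H\ni a}k^qp_H\le C_q .
\end{equation}
Let $H_a$ be the set of neighbours of $a$ in $H$ that are larger than $a$, and let $q_u(A)=\P(X_u\cap A=\emptyset)$. By independence,
\begin{equation}\label{eq:prod}
p_H=\prod_{a\in A}\P(X_a=H_a)\prod_{u\notin A}q_u(A).
\end{equation}
We measure errors by
\[
\beta_u(A)=\sum_{a\in A,\,a>u}\frac{b(a/u)}a,\qquad\epsilon_A=\sum_{a\in A}\frac{s_a}a,\qquad\mathcal E_A=k^3\sum_{a\in A}\frac{s_a^2}{a^2}.
\]
By \eqref{eq:s}, all three are uniformly $O(n^{-c})$, and $\epsilon_A^2+k^3/a_1\le C\mathcal E_A$. Minkowski's inequality and \eqref{eq:s} also give
\begin{equation}\label{eq:beta}
\sum_u\beta_u(A)^2\le\epsilon_A^2,\qquad\sum_{u\in A'}\beta_u(A)\le C\epsilon_A\epsilon_{A'},\qquad\epsilon_A\le Ck\,\frac{s_n}n\Big(\frac{a_1}n\Big)^{-1/2}.
\end{equation}
For $h\in\N$, call $H$ \emph{$h$-typical} if it is a tree with $k\le h$ and $a_1>n/h$.

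\begin{lemma}\label{le:pH}
\begin{itemize}
\item[(i)] Let $H$ be a tree, let $T$ be its order preserving copy on $[k]$, and put $\hat p_H=n^{1-k}\rho_T(a_1/n,\dots,a_k/n)$. Then, uniformly in $H$,
\[
p_H=\hat p_H\exp\Big(\sum_{a\in A}(\la-\la_a)+O(\mathcal E_A)\Big)=(1+o(1))\hat p_H .
\]
\item[(ii)] The sum of $p_{H'}$ over all graphs $H'$ on $A$ that strictly contain a given spanning tree $H$ is at most $Ck^3p_H/a_1$.
\item[(iii)] For $q\in\N$ and $s\in[0,1)$, the sum $n^{-1}\sum_Hk^q(a_1/n)^{-s}p_H$ is bounded. The contribution of the graphs that are not $h$-typical vanishes as $n\to\infty$ and then $h\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Bonferroni's inequalities and Lemma~\ref{le:mom},
\[
1-q_u(A)=\sum_{a\in A}\P(a\in X_u)+O(\beta_u(A)^2)\le C\beta_u(A).
\]
With \eqref{eq:beta} this gives $\prod_{u\notin A}q_u(A)=\exp(-\sum_{a\in A}\la_a+O(\epsilon_A^2))$. Next let $H_a=\{t_1<\dots<t_d\}$ and $z_j=\#\{r:t_r<j\}$. Then
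\begin{equation}\label{eq:star}
\P(X_a=H_a)=\prod_{r=1}^d\frac{f(r-1)}{t_r-1}\prod_{j\in(a,n]\setminus H_a}\Big(1-\frac{f(z_j)}{j-1}\Big).
\end{equation}
As $f(z_j)\le k$, the logarithm of the $j$th factor of the last product is $-f(z_j)\log\frac j{j-1}+O(k^2/j^2)$. Hence
\[
\P(X_a=H_a)=e^{O(k^2/a)}\Big(\frac an\Big)^{f(0)}\prod_{r=1}^d\frac{f(r-1)}{t_r}\Big(\frac{t_r}n\Big)^{\Delta f(r-1)} .
\]
Multiplying over $a$ gives the first equality. The second follows from Lemma~\ref{le:r}.

(ii) By \eqref{eq:star} and the monotonicity of $f$, adding one edge multiplies \eqref{eq:prod} by at most $2k/a_1$. So the sum is at most $((1+2k/a_1)^{k^2}-1)p_H$.

(iii) Sum first over the graphs with given $a_1$ and use \eqref{eq:sum}. This shows that the sum is bounded, that graphs with $k>h$ contribute $O(1/h)$, and that graphs with $a_1\le n/h$ contribute $O(h^{s-1})$. By (ii), the remaining graphs with cycles contribute $O(h/n)$.
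\end{proof}

By (i), a sum of $p_H$ over $h$-typical graphs, divided by $n$, is asymptotically a Riemann sum for $\langle\cdot\rangle$. Letting $n\to\infty$ and then $h\to\infty$ in \eqref{eq:sum} and \eqref{eq:tail}, we obtain for intervals $I\subset[0,1]$
\begin{equation}\label{eq:cont}
\Big\langle k^q\sum_{i\le k}\1\{x_i\in I\}\Big\rangle\le C_q|I|,\qquad\langle k\1\{k\ge l\}\rangle\le Ce^{-cl}.
\end{equation}
In particular, the measure $I\mapsto\langle k\sum_i\1\{x_i\in I\}\rangle$ has a bounded density $\chi$. For $\gamma>0$ we get $\kappa=\int_0^1\chi(x)x^{\gamma-1}dx\in(0,\infty)$.

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
By Lemma~\ref{le:pH} and \eqref{eq:sum}, with sums over trees $H$,
\begin{equation}\label{eq:EY}
\E Y=\sum_Hk\hat p_H+(1+o(1))\sum_Hk\hat p_H\sum_{a\in A}(\la-\la_a)+O\Big(Kn_0+\sum_{a\le n}\frac{s_a^2}{a^2}\Big).
\end{equation}
The last sum is $O(\log n)$ if $\gamma<\frac12$ and $O(n^{2\alpha-1})$ otherwise.

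We claim that the first sum is $n\langle k\rangle+O(n_0)$. The function $\rho_T$ is a constant times $\prod_ix_i^{\alpha_i}$, with $\sum_i|\alpha_i|\le2k$. So $n$ times its integral over the cell $\prod_i(\frac{a_i-1}n,\frac{a_i}n]$ is $\hat p_H(1+O(k/a_1))$. By \eqref{eq:sum} these errors add up to $O(\log n)$. It remains to bound the part of $n\langle k\rangle$ that is not covered by cells. By \eqref{eq:cont}, the points with $k>K$ or $x_1\le n_0/n$ contribute $O(n_0)$.

At any other uncovered point, $x_{r+1}-x_r<1/n$ for some $r<k$, and so $y_r:=\log(x_{r+1}/x_r)\le2/(nx_{r+1})$. Put $x_{k+1}=1$. In the variables $y_1,\dots,y_k$, the measure $\rho_T(x)dx$ is proportional to a product of exponential laws with rates $\sum_{i\le r}(1+\alpha_i)$. These rates lie in $[1,2k]$, because $T$ has at most $r-1$ edges inside $[r]$. As $x_{r+1}$ is a function of $y_{r+1},\dots,y_k$, the points in question contribute at most
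\[
n\Big\langle k\sum_{r<k}\min\Big\{1,\frac{4k}{nx_{r+1}}\Big\}\Big\rangle=O(\log n)
\]
by \eqref{eq:cont}. This proves the claim.

The second sum in \eqref{eq:EY} is $O(n^\alpha)$ by Lemma~\ref{le:r} and \eqref{eq:sum}. Since $\alpha-\gamma$ and $\eta$ are arbitrarily small, $\E L_n=(1-\langle k\rangle)n+O(n^{\gamma+\eps})$. This identifies $\theta$.

Let $\gamma>0$. By Lemma~\ref{le:r}, $(\la-\la_a)n/r_n\to x^{\gamma-1}$ if $a/n\to x>0$. By Potter's bounds this ratio is at most $C(a/n)^{\gamma/2-1}$ for $a>n_0$. So Lemma~\ref{le:pH}(iii) shows that the second sum is $(\kappa+o(1))r_n$. As $2\gamma-1<\gamma$, the error terms are $o(r_n)$ when $\alpha-\gamma$ and $\eta$ are small.
\end{proof}

\subsection{Covariances}

Let $w(k)=k$, or $w(k)=\1\{k=l\}$ for some $l$. Write $w_H=w(k)$ and $Y_w=\sum_Hw_HI_H$. For disjoint $A$ and $A'$, independence gives $\E I_HI_{H'}=p_Hp_{H'}R(A,A')$, where
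\[
R(A,A')=\prod_{u\notin A\cup A'}\Big(1+\frac{c_u}{q_u(A)q_u(A')}\Big)\prod_{u\in A}\frac1{q_u(A')}\prod_{u\in A'}\frac1{q_u(A)}
\]
and $c_u=\Cov(\1\{X_u\cap A\ne\emptyset\},\1\{X_u\cap A'\ne\emptyset\})$. Therefore
\begin{equation}\label{eq:var}
\begin{aligned}
\Var Y_w={}&\sum_Hw_H^2p_H-\sum_{A\cap A'\ne\emptyset}w_Hw_{H'}p_Hp_{H'}\\
&+\sum_{A\cap A'=\emptyset}w_Hw_{H'}p_Hp_{H'}\big(R(A,A')-1\big).
\end{aligned}
\end{equation}
By Lemma~\ref{le:mom}, $|c_u|\le C\beta_u(A)\beta_u(A')$. So \eqref{eq:beta} gives
\[
|R(A,A')-1|\le C\epsilon_A\epsilon_{A'}\le Ckk'\,\frac{s_n^2}{n^2}\Big(\frac{a_1}n\cdot\frac{a_1'}n\Big)^{-1/2}.
\]
By \eqref{eq:sum}, the first two sums in \eqref{eq:var} are $O(n)$, and the terms of the second sum that involve a given $H$ add up to $O(k^2p_H)$. By Lemma~\ref{le:pH}(iii) we may therefore restrict all three sums to $h$-typical graphs. The resulting error, divided by $s_n^2$, vanishes as $n\to\infty$ and then $h\to\infty$.

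For $h$-typical graphs, $\beta_u(A)\le Cb(n/u)/n$ with $C$ depending on $h$. By Bonferroni's inequalities and Lemma~\ref{le:mom},
\[
c_u=\sum_{a\in A}\sum_{a'\in A'}\Cov\big(\1\{a\in X_u\},\1\{a'\in X_u\}\big)+O\big(b(n/u)^3/n^3\big).
\]
We have $\sum_ub(n/u)^3\le b(n)s_n^2=o(ns_n^2)$. For $u\in A\cup A'$ the covariances in this display are $O(n^{-2})$. Expanding $\log R$ thus yields, uniformly,
\begin{equation}\label{eq:R}
R(A,A')-1=\sum_{a\in A}\sum_{a'\in A'}\Gamma_n(a,a')+o(s_n^2/n^2),
\end{equation}
where
\[
\Gamma_n(a,a')=\Cov(D_a,D_{a'})+\P(a\text{ and }a'\text{ are adjacent})=O(s_n^2/n^2).
\]

\begin{lemma}\label{le:sigma}
Let $\gamma<\frac12$ and $\varphi_k(t)=\E[f(\xi_t)\mid\xi_0=k]$. For $0<x<y\le1$ put
\begin{align*}
\Gamma(x,y)=\frac{\varphi_0(\log\frac yx)}y+\frac1{xy}\int_0^x\Big(&\E\big[f(\xi_{\log(x/z)})\,\varphi_{\xi_{\log(x/z)}+1}(\log\tfrac yx)\big]\\
&-\varphi_0(\log\tfrac xz)\,\varphi_0(\log\tfrac yz)\Big)dz .
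\end{align*}
Then $\Var L_n/n$ converges to the finite limit
\begin{equation}\label{eq:sigma}
\sigma^2=\int_0^1\big(\chi(x)-\chi(x)^2\big)dx+2\iint_{x<y}\chi(x)\chi(y)\Gamma(x,y)\,dx\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Take $w(k)=k$, and let $a/n\to x$, $a'/n\to y$ and $u/n\to z\in(0,x)$. By the convergence to the birth process, $n^2\Cov(\1\{a\in X_u\},\1\{a'\in X_u\})$ tends to $(xy)^{-1}$ times the integrand above. It is dominated by $C(u/n)^{-2\alpha}$, so $n\Gamma_n(a,a')\to\Gamma(x,y)$. Moreover $|\Gamma(x,y)|\le C(xy)^{-1/2}$ by \eqref{eq:beta}.

In the second sum of \eqref{eq:var}, pairs of $h$-typical trees with two or more common vertices contribute $O(1)$. The rest of \eqref{eq:var}, restricted to $h$-typical graphs and divided by $n$, consists of Riemann sums by Lemma~\ref{le:pH}(i) and \eqref{eq:R}. Their limit is \eqref{eq:sigma}, with $\chi$ computed from $k\le h$ and $x_1>1/h$ only. Now let $h\to\infty$.
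\end{proof}

\subsection{Proofs of Theorems~\ref{thm:light} and~\ref{thm:heavy}}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
We first find the binomial part required in Lemma~\ref{le:smooth}. Let $n'=\lfloor n/2\rfloor$ and $n''=\lfloor3n/4\rfloor$. For $i\in(n',n'']$ and $j\in(n'',n]$, formula \eqref{eq:star} gives $\P(X_i=\emptyset)\ge c$ and $\P(X_i=\{j\})\ge c/n$. So, for a small constant $c_0$, these sets $X_i$ can be sampled independently as follows. With probability $c_0$ the index $i$ is \emph{free}. In that case we choose $j_i$ uniformly in $(n'',n]$, and a fair coin decides whether $X_i=\{j_i\}$ or $X_i=\emptyset$. Otherwise $X_i$ is drawn from the residual law.

Let $\cG^-$ be the graph in which $X_i=\emptyset$ for all free $i$. Call a free $i$ \emph{good} if it lies in a component of $\cG^-$ larger than $K$, the vertex $j_i$ is isolated in $\cG^-$, and $j_i\ne j_{i'}$ for every other free $i'$. This does not depend on the coins. Given everything except the coins of the good indices, $n-Y$ is a constant plus the number of good $i$ with $X_i\neq\emptyset$.

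We show that w.o.p.\ there are at least $cn$ good indices. As in the proof of Proposition~\ref{prop:tail}, w.o.p.\ at least $cn$ vertices of $(n',n'']$ are adjacent to a component of $\cG_{n'}$ of linear size, and a positive fraction of them are free. By Lemma~\ref{le:pH}(i), each vertex of $(n'',n]$ is isolated in $\cG_n$ with probability at least $c$. By \eqref{eq:conc} with $K=1$ and $V_0=(n'',n]$, w.o.p.\ at least $cn$ of them are isolated in $\cG_n$, and hence in $\cG^-$. Given $\cG^-$ and the set of free indices, the $j_i$ are independent and uniform. So the conditional mean of the number of good indices is w.o.p.\ at least $cn$. Changing one $j_i$ changes this number by at most $3$, and the bounded differences inequality proves the claim. By \eqref{eq:cons} and Lemma~\ref{le:sigma}, Lemma~\ref{le:smooth} applies. In particular $\sigma^2>0$.

By Lemma~\ref{le:mom} we may use Proposition~\ref{prop:stein} with
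\[
p_{ju}=C\big(\1\{u=j\}+\1\{u>j\}j^{-\alpha}u^{\alpha-1}\big).
\]
The column sums are bounded, and the off-diagonal entries are at most $C(ju)^{-1/2}$. So we can take $\Lambda=C\log n$. Also $d_j\le C(n/j)^\alpha$, whence $\sum_jd_j^2\le Cn$. The Wasserstein distance between the standardised $L_n$ and $\cN(0,1)$ is therefore at most
\[
C\log^{12}n\,\Big(n^{-1/2}+n^{-3/2}\sum_{j\le n}(n/j)^{3\alpha}\Big).
\]
Choose $\alpha$ close to $\gamma$ and apply Lemma~\ref{le:smooth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
Recall that $\theta>0$ and $n=o(s_n^2)$. Put $\kappa_w=\sum_lw(l)\kappa_l$. The first two sums in \eqref{eq:var} and the adjacency term in $\Gamma_n$ are now negligible. So \eqref{eq:R} and \eqref{eq:covD} give
\[
\Var Y_w=\kappa_w^2\Var S_n+o(s_n^2).
\]
Next,
\[
\Cov(I_H,S_n)=p_H\sum_u\big(\E[F_u(n)\mid I_H=1]-\E F_u(n)\big).
\]
A term with $u\in A$ is $O(k\,b(n/u))$. By \eqref{eq:sum}, such terms contribute $O(\sum_ub(n/u))=O(n)$ to $\Cov(Y_w,S_n)$. A term with $u\notin A$ equals
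\[
-\Cov\big(\1\{X_u\cap A\ne\emptyset\},F_u(n)\big)/q_u(A)=O\big(\beta_u(A)b(n/u)\big),
\]
and the sum of these terms is $O(\epsilon_As_n)$. So \eqref{eq:beta} and Lemma~\ref{le:pH}(iii) again allow us to restrict to $h$-typical graphs. For these, Bonferroni's inequalities and Lemma~\ref{le:mom} show that the sum equals
\[
-\sum_{a\in A}\Cov(D_a,S_n)+O\Big(\frac1n+\frac1{n^2}\sum_ub(n/u)^3\Big),
\]
and the error term is $o(s_n^2/n)$. By \eqref{eq:covD} we conclude that $\Cov(Y_w,S_n)=-\kappa_w\Var S_n+o(s_n^2)$. Hence
\[
\Var(Y_w+\kappa_wS_n)=o(s_n^2).
\]
With \eqref{eq:cons}, this proves the first assertion both for $L_n$ and for the number of components of size $l$. It remains to find the limit of the sum in \eqref{eq:SW}.

(i) For fixed $i$ we have $b(n/i)^2/b(n)^2\to1/i$, so $b(n)=o(s_n)$. Thus the sum has variance $(v+o(1))s_n^2$. Lyapunov's condition holds because $\sum_ib(n/i)^3\le b(n)s_n^2=o(s_n^3)$.

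(ii) Here $b(n/i)/b(n)\to i^{-\gamma}$, so $\zeta_i=i^{-\gamma}W_i$. By Potter's bounds, $b(n/i)/b(n)\le Ci^{-\gamma'}$ for some $\gamma'>\frac12$. Hence $s_n\asymp b(n)$, and dominated convergence gives $\bar S_n/b(n)\to\sum_i\bar\zeta_i$ in $L^2$. For large $i$, the variable $\zeta_i$ is positive and not constant, so it is not normal. It is independent of the other summands. By Cram\'er's decomposition theorem the series is neither constant nor normal.
\end{proof}

\section{Proofs: percolation with fixed outdegree}\label{sec:II}

We use the well known copying construction, see e.g.\ \cite{BB}. The \emph{nodes} are the vertices together with the edges sent out by the vertices $3,\dots,n$. A vertex and the edges it sends form a \emph{block}, and $t(u)$ denotes the vertex in the block of the node $u$. Each edge $e$ independently chooses a \emph{pointer} $\tau(e)$. The choice is made among the vertices smaller than $t(e)$, each with weight $m+\delta$, and the edge nodes inserted before $e$, each with weight $1$. The endpoint of $e$ is the vertex reached by following pointers. The total weight of the nodes leading to a vertex is its current degree plus $\delta$, so this is the graph of Model II. We have $\P(\tau(e)=u)\le C/t(e)$ always, and $\P(\tau(e)=u)\ge c/t(e)$ if $t(u)<t(e)$.

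Let $\cX_e=\{e,\tau(e),t(e)\}$ if $e$ is retained, and $\cX_e=\{e,\tau(e)\}$ otherwise. One further hyperedge equals $\{1,2\}$ if an initial edge is retained, and is empty otherwise. These hyperedges are independent. The pointers form a forest with exactly one vertex in each tree, and contracting these trees gives the percolated graph. So the percolation clusters are the vertex sets of the components of the hypergraph.

In this section $\cC(u)$ is a component of the hypergraph, and its size is its number of nodes. We let $Y$ count the vertices in components of size at most $K=\lceil\log^2n\rceil$.

\begin{lemma}\label{le:tail2}
For $\pi>\pi_c$, Proposition~\ref{prop:tail} and \eqref{eq:cons} hold in Model II.
\end{lemma}

\begin{proof}
The bound $L_n\ge cn$ is proved as before. Indeed, \eqref{eq:conc} applies with $|\cX_e|\le3$, and there are at most $2^{(m+1)n/k_0}$ splittings. Each vertex larger than $n/2$ independently joins two given groups through its first two edges, with a probability that is bounded below independently of $k_0$.

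Let $\eta\le\frac12$ be a small constant. Call the blocks with index at most $(1-\eta)n$, and their nodes, \emph{early}, and call the others \emph{late}. Condition on the early hyperedges. We may assume that they form a component $B$ with at least $cn$ vertices.

Call a late block \emph{anchored} if all its edges are retained and its first pointer lies in $B$. W.o.p.\ at least $cn$ blocks are anchored. Reveal which blocks these are, and reveal the hyperedges of all other blocks. If $\cC(u)$ avoids $B$, it is the component of $u$ in the revealed hypergraph, and the second pointers of the anchored blocks all miss it. These pointers are independent of what has been revealed. Therefore
\begin{equation}\label{eq:early}
\P\big(\cC(u)\text{ avoids $B$ and has at least $k$ early nodes}\big)\le e^{-ck}+O(n^{-\infty}).
\end{equation}

Next we bound the probability $P_k$ that $\cC(u)$ meets exactly $k\ge1$ late blocks and has at most $k$ early nodes. Regard the early components and the late blocks as \emph{units}. On this event, the units that meet $\cC(u)$ have at most $(m+2)k$ nodes in total, and the late pointers contain a spanning tree on these units. Different edges of such a tree use different pointers. So a given tree is present with probability at most $\prod_{\{U,U'\}}C|U||U'|/n$, where the product is over its edges and $C$ does not depend on $\eta$. By Cayley's formula, the sum over all trees on $r$ given units is
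\[
(C/n)^{r-1}\Big(\sum_U|U|\Big)^{r-2}\prod_U|U|\le\prod_{U\not\ni u}\frac{Ck|U|}n .
\]
We now sum over the choices of the units not containing $u$. This gives
\[
P_k\le\sum_{l\in\{k-1,k\}}\frac{(C\eta k)^l}{l!}\sum_{j\ge0}\frac{(Ck)^j}{j!}\le\eta^{k-1}e^{2Ck},
\]
which decays exponentially if $\eta$ is small. A component of size at least $(m+2)k$ has at least $k$ early nodes or meets at least $k$ late blocks. With \eqref{eq:early} this proves the tail bound for components avoiding $B$, and we conclude as before.
\end{proof}

\begin{lemma}\label{le:var2}
For $\pi>\pi_c$, $\Var L_n/n$ converges to a finite limit.
\end{lemma}

\begin{proof}
We may discard the small components that meet the first $n^{1/5}$ blocks. Let $H$ describe one of the other possible small components: its node set $A$ of size $k$, and the pointers and retention states of the edges in $A$. Let $t_1$ be its smallest block index and $w_H\le k$ its number of vertices. Define $I_H$ and $p_H$ as before, and put $P_e(A)=\P(\tau(e)\in A)$. Then
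\begin{equation}\label{eq:prod2}
p_H=\prod_{e\in A}\P(e\text{ agrees with }H)\prod_{e\notin A}(1-\pi)^{\1\{t(e)\in A\}}\big(1-P_e(A)\big).
\end{equation}
If no block meets both $A$ and $A'$, then $\E I_HI_{H'}=p_Hp_{H'}R$, where
\[
R=\prod_{e\notin A\cup A'}\Big(1-\frac{P_e(A)P_e(A')}{(1-P_e(A))(1-P_e(A'))}\Big)\prod_{e\in A}\frac1{1-P_e(A')}\prod_{e\in A'}\frac1{1-P_e(A)} .
\]
Hence
\[
|R-1|\le C\sum_{u\in A,\,u'\in A'}\frac1{\max\{t(u),t(u')\}}\le\frac{Ckk'}{\sqrt{t_1t_1'}} .
\]

Let $Y_h$ be the sum of $w_HI_H$ over $k\le h$ and $t_1>n/h$, and let $\sum^*$ run over all other $H$. Each block meets at most $m+1$ components. So the sum of $kk'I_HI_{H'}$ over the pairs from $\sum^*$ that meet a common block is at most $(m+1)\sum^*k^3I_H$. Using \eqref{eq:cons}, we obtain
\[
\Var\Big(\sum\nolimits^*w_HI_H\Big)\le C\sum\nolimits^*k^3p_H+C\Big(\sum\nolimits^*k^2t_1^{-1/2}p_H\Big)^2\le\frac{Cn}h .
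\]
It therefore suffices to show that $\Var Y_h/n$ converges for each $h$.

Classify the pairs $(H,H')$ that occur in $\Var Y_h$ by relabelling the $l$ blocks they meet as $1,\dots,l$, in increasing order. There are finitely many classes. The total weight from which $\tau(e)$ is chosen is $(2m+\delta)t(e)+O(1)$. Within a class, \eqref{eq:prod2} therefore shows that $p_Hp_{H'}=n^{-j}(\psi+o(1))$ uniformly. Here $j$ is the number of prescribed pointers, counted with multiplicity, and $\psi$ is a continuous function of the block indices divided by $n$. The same holds for $\E I_HI_{H'}$, with each pointer counted once.

If $H$ and $H'$ meet a common block, the prescribed pointers connect all $l$ blocks, so $j\ge l-1$ in both expressions. Otherwise $j\ge l-2$, and the formula for $R$ shows that $n(R-1)$ converges uniformly to a continuous function of the rescaled indices. So in each class, $n^{l-1}\Cov(I_H,I_{H'})$ converges uniformly to a continuous function, possibly zero. Hence $\Var Y_h/n$ is a finite sum of convergent Riemann sums.
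\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Condition on the hyperedges of the first $\lfloor n/2\rfloor$ blocks. W.o.p.\ they form a component $B$ of size at least $cn$. Call a later block \emph{pendant} if its first pointer lies in $B$, none of its other edges is retained, and no pointer lands in the block. Each later block is pendant with probability at least $c$. Changing the pointer and state of one edge changes the number of pendant blocks by at most $3$. So w.o.p.\ there are at least $cn$ of them.

Which blocks are pendant does not depend on the retention states of the first edges of the later blocks. The vertex of a pendant block is connected to $B$ if its first edge is retained and is isolated otherwise, and no other node is affected. So, given everything except the states of these first edges, $n-Y$ is a constant plus a binomial variable with success probability $\pi$. By Lemmas~\ref{le:tail2} and~\ref{le:var2}, Lemma~\ref{le:smooth} applies. In particular the limiting variance is positive.

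Finally we use Proposition~\ref{prop:stein} with
\[
p_{eu}=C\Big(\1\{t(u)=t(e)\}+\frac{\1\{t(u)<t(e)\}}{t(e)}\Big),
\]
and with entries $1$ at the two nodes of the initial hyperedge. As $1/t(e)\le(t(e)t(u))^{-1/2}$ in the second term, we can take $\Lambda=C\log n$. Both $d_e$ and $|\cX_e|$ are bounded. So the standardised $L_n$ is within Wasserstein distance $Cn^{-1/2}\log^{12}n$ of $\cN(0,1)$, and Lemma~\ref{le:smooth} completes the proof.
\end{proof}

\end{document}
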